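\documentclass{article}
\usepackage{amsmath,amssymb,theorem}

\theoremstyle{change}
\newtheorem{theorem}{Theorem.}[section]
\newtheorem{lem}[theorem]{Lemma.}
\newtheorem{prop}[theorem]{Proposition.}
\newtheorem{coro}[theorem]{Corollary.}
\theorembodyfont{\rmfamily}
\newtheorem{remarki}[theorem]{Remark.}
\newtheorem{example}[theorem]{Example.}
\newtheorem{defi}[theorem]{Definition.}
\newtheorem{nothing}[theorem]{}
\newenvironment{proof}{\paragraph{Proof}}{\hfill$\square$\medskip}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ctimes}{{\mathbb{C}^\times}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
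\newcommand{\calG}{\mathcal{G}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\tH}{\widetilde{H}}

\title{Simple Fibered $p$-biset Functors in Characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We evaluate simple $p$-biset functors, ordinary and $\ctimes$-fibered, over a field of characteristic $p$. Under a condition on the center of the minimal group, we prove that the evaluation at any finite $p$-group is a direct sum of images of trace maps, indexed by conjugacy classes of sections. The formula applies to every simple biset functor whose minimal group is a $p$-group which has non-cyclic center and is not elementary abelian. It also applies to every simple $\ctimes$-fibered functor $S_{(H,K,\kappa,[V])}$ with $H$ a $p$-group and $K\ne Z(H)$, and in this case we extend it to evaluations at arbitrary finite groups.

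As applications, we solve the vanishing problem for these functors and obtain the dimensions of the corresponding simple modules of modular double Burnside algebras.
\end{abstract}

\section{Introduction}

Bouc \cite{B96,B10} parametrized the simple biset functors over a field $k$ by pairs $(H,V)$, where $H$ is a finite group and $V$ is a simple $k\Out(H)$-module. Their non-zero evaluations at $G$ are the simple modules of the double Burnside algebra $kB(G,G)$. The parametrization, however, gives $\dim S_{H,V}(G)$ only as the rank of a large bilinear form, and it is difficult even to decide whether this rank is zero, see \cite{BST1,BST2,R}. The same problem arises for the simple fibered biset functors $S_{(H,K,\kappa,[V])}$ of Boltje and Co\c{s}kun \cite{BC}.

For $p$-groups, idempotents give much information when $p$ is invertible in $k$. Bouc \cite{B18} used them to decompose the category of $p$-biset functors and the evaluations of its objects, and Co\c{s}kun and Muslumov \cite{CM} did the same for $\ctimes$-fibered $p$-biset functors. In characteristic zero, Bouc \cite{B21} computed $\dim S_{H,k}(G)$ for every $p$-group $H$. These constructions start from the primitive idempotents of the rational Burnside algebra, which have no analogue in characteristic $p$. In that characteristic, the closed formulas known to us concern rational functors, whose minimal groups have cyclic center \cite[Chapter 10]{B10}, or impose restrictive conditions on $G$ \cite{BST2}.

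In this paper $k$ has characteristic $p$. Let $H$ be a $p$-group which has non-cyclic center and is not elementary abelian, and let $V$ be any simple $k\Out(H)$-module. Our main result, Theorem \ref{main}, states that for every finite $p$-group $G$
\[
S_{H,V}(G)\;\cong\;\bigoplus_{(T,N)}\Tr_{N_G(T,N)/T}(V).
\]
Here $(T,N)$ runs over the conjugacy classes of sections of $G$ with $T/N\cong H$, and $\Tr_W$ is the action of the sum of the elements of $W$. The theorem gives the same formula for every simple $\ctimes$-fibered functor $S=S_{(H,K,\kappa,[V])}$ with $H$ a $p$-group and $K\ne Z(H)$, the sections now carrying a character $\chi$ of $N$. For these functors and $k$ algebraically closed, Theorem \ref{allgroups} treats an arbitrary finite group $G$:
\[
S(G)\;\cong\;\bigoplus_{c}\ \bigoplus_{(T,N,\chi)}\Tr_{N_{C_G(c)}(T,N,\chi)/T}(V).
\]
In this sum $c$ runs over the conjugacy classes of $p'$-elements, and $T$ is a $p$-subgroup of $C_G(c)$.

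Formulas of this shape were proved by Webb \cite{W} for global Mackey functors, where there is no inflation or deflation, and by Bouc, St\u{a}ncu and Th\'evenaz \cite{BST2} under their conditions on $G$. In those cases the relevant matrix is block diagonal. In general distinct sections are linked, and the matrix is far from block diagonal, see Example \ref{extraspecial}. Our result says that these links do not change its rank modulo $p$.

To prove this, we replace the usual form by an integer matrix $\calG$ indexed by all homomorphisms from $p$-subgroups of $G$ to a fixed $p$-group, surjective or not. The replacement has no effect on $V$. We find the exact $p$-adic valuation of $\det\calG$ by a M\"obius factorization, in the spirit of \cite{BD,B21}. We then bound the valuations of the entries after a unitriangular change of basis, starting from a cancellation modeled on Brown's congruence for $p$-subgroup complexes \cite{Br}. The bounds account for the whole determinant, which forces one block of $\calG$ to be invertible modulo $p$.

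Section \ref{Applications} contains the applications. For instance, for $H$ and $G$ as in the first formula, $\dim S_{H,k}(G)$ is the number of conjugacy classes of self-normalizing sections of $G$ isomorphic to $H$. We do not obtain a general formula for the simple functors excluded above. Some hypothesis is needed, as the formula fails for the functor of complex characters.

\section{Preliminaries}\label{prelim}

Throughout, $k$ is a field of characteristic $p>0$ and the fiber group $A$ is either $\{1\}$ or $\ctimes$. The first case is that of ordinary biset functors. We write $\mu$ for the M\"obius function of subgroups and $v$ for the $p$-adic valuation. For a homomorphism $\varphi$ defined on $T\le G$ and $g\in G$, we define ${}^g\varphi$ on ${}^gT$ by ${}^g\varphi(t)=\varphi(g^{-1}tg)$.

\begin{nothing}{\bf Fibered bisets.}
We follow \cite{BC}. The space $B_k^A(G,H)$ has a basis of elements $\big[\frac{G\times H}{U,\upsilon}\big]$, indexed by the conjugacy classes of pairs with $U\le G\times H$ and $\upsilon\in\Hom(U,A)$. The restriction of $\upsilon$ to $k_1(U)\times k_2(U)$ is written $\upsilon_1\times\upsilon_2^{-1}$. The triples $(p_i(U),k_i(U),\upsilon_i)$, for $i=1,2$, are the left and right invariants. The opposite $x^{\op}$ of a basis element $x$ is obtained by exchanging the two factors and inverting $\upsilon$. Products are given by the Mackey formula \cite[Corollary 2.5]{BC}
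\[
\Big[\frac{G\times H}{U,\upsilon}\Big]\Big[\frac{H\times J}{U',\upsilon'}\Big]=\sum_h\Big[\frac{G\times J}{U*{}^{(h,1)}U',\ \upsilon*{}^{(h,1)}\upsilon'}\Big].
\]
The sum runs over those $h\in[p_2(U)\backslash H/p_1(U')]$ for which $\upsilon_2$ and ${}^h\upsilon_1'$ agree on $k_2(U)\cap{}^hk_1(U')$.

For $L\unlhd H$ and an $H$-invariant $\lambda\in\Hom(L,A)$, there is an idempotent $e_{(L,\lambda)}\in B_k^A(H,H)$. It is the basis element given by the subgroup $\{(hl,h)\mid h\in H,\ l\in L\}$ and the character $(hl,h)\mapsto\lambda(l)$. The pairs $(L,\lambda)$ are ordered by restriction.
\end{nothing}

\begin{nothing}{\bf Simple functors.}\label{simples}
By \cite[Theorem 9.2 and Corollary 10.13]{BC}, every simple $A$-fibered biset functor over $k$ has the form $S=S_{(H,K,\kappa,[V])}$. Here $H$ has minimal order with $S(H)\ne0$, the subgroup $K\le Z(H)\cap[H,H]$ is cyclic, and $\kappa\in\Hom(K,A)$ is faithful. Further, $V$ is a simple $k\Gamma$-module, where $\Gamma$ is the group of basis elements of $B_k^A(H,H)$ whose left and right invariants are both $(H,K,\kappa)$. For $A=\{1\}$ we have $K=1$, $\Gamma=\Out(H)$ and $S=S_{H,V}$. The simple $p$-biset functors are the restrictions to $p$-groups of those $S$ for which $H$ is a $p$-group.

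We use two properties of the construction of $S$:
\begin{equation}\label{twoprops}
e_{(K,\kappa)}S(H)=V,\qquad e_{(L,\lambda)}S(H)=0\quad\text{for }(L,\lambda)>(K,\kappa).
\end{equation}
Indeed, each $e_{(L,\lambda)}$ is the sum of the idempotents $f_{(L',\lambda')}$ of \cite[Section 4]{BC} with $(L',\lambda')\ge(L,\lambda)$. By construction $f_{(K,\kappa)}S(H)=V$, and $f_{(L',\lambda')}$ annihilates $S(H)$ unless $(L',\lambda')$ is linked to $(K,\kappa)$, which requires $|L'|=|K|$.

From now on we fix $S$ and assume that $H$ is a $p$-group.
\end{nothing}

\begin{nothing}{\bf The group $\tH$.}
Let $\tH$ be the central product of $H$ and $A$ in which $K$ is identified with $\kappa(K)$. Let $\calA$ be the finite group of automorphisms of $\tH$ that are trivial on $A$. We call a homomorphism $\varphi:T\to\tH$ \emph{full} if $\varphi(T)A=\tH$. For $T\le G$ and $\varphi$ full, put
\[
x_\varphi=\Big[\frac{G\times H}{U,\upsilon}\Big],\qquad U=\{(t,h)\in T\times H\mid\varphi(t)\in hA\},\qquad\upsilon(t,h)=\varphi(t)h^{-1}.
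\]
These are exactly the basis elements with right invariants $(H,K,\kappa)$, since $\varphi$ is recovered as $\varphi(t)=\upsilon(t,h)h$. The element $x_\varphi$ depends only on the orbit of $\varphi$ under $G\times\Inn(\tH)$. Taking $G=T=H$, the map $\sigma\mapsto x_{\sigma^{-1}|_H}$ gives an isomorphism $\calA/\Inn(\tH)\cong\Gamma$, which we treat as an identification. Thus $\calA$ acts on $V$.
\end{nothing}

\begin{defi}
An \emph{$S$-section} of $G$ is a triple $(T,N,\chi)$ for which there is a full homomorphism $\varphi:T\to\tH$ with $T\le G$, $N=\varphi^{-1}(A)$ and $\chi=\varphi|_N$. We put
\[
W_G(T,N,\chi)=N_G(T,N,\chi)/T,
\]
where $N_G(T,N,\chi)$ is the stabilizer of the triple under conjugation.
\end{defi}

For $A=\{1\}$, the $S$-sections are the sections $(T,N)$ with $T/N\cong H$. In general, two choices of $\varphi$ for the same triple differ by a unique element of $\calA$. Hence the rule $\varphi(gtg^{-1})=\sigma_g(\varphi(t))$ defines a homomorphism $W_G(T,N,\chi)\to\Gamma$, unique up to conjugation. Through it, $W_G(T,N,\chi)$ acts on $V$.

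\begin{nothing}{\bf The pairing.}
Let $\psi$ and $\varphi$ be homomorphisms to $\tH$ whose domains contain $X$. If $\varphi|_X$ is full and $\psi=\sigma\varphi$ on $X$ for some $\sigma\in\calA$, then $\sigma$ is unique, and we let $\lambda_X(\psi,\varphi)$ be its image in $\Gamma$. Otherwise we put $\lambda_X(\psi,\varphi)=0$. For full homomorphisms defined on subgroups $T_\psi$ and $T_\varphi$ of $G$, set
\begin{equation}\label{pairing}
b_G(\psi,\varphi)=\sum_{g\in[T_\psi\backslash G/T_\varphi]}\lambda_{T_\psi\cap{}^gT_\varphi}(\psi,{}^g\varphi)\in\ZZ\Gamma.
\end{equation}
We regard $b_G$ as a matrix of endomorphisms of $V$, indexed by the $G\times\Inn(\tH)$-orbits of full homomorphisms. For $A=\{1\}$, the next lemma is essentially \cite[Theorem 4.3.20]{B10}.
\end{nothing}

\begin{lem}\label{rank}
The map $\bigoplus_\varphi V\to S(G)$, $(u_\varphi)\mapsto\sum_\varphi x_\varphi u_\varphi$, is surjective and has the same kernel as $b_G$. In particular, $\dim_kS(G)$ is the rank of $b_G$.
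\end{lem}

\begin{proof}
Write $e=e_{(K,\kappa)}$. Since $S$ is simple, $S(G)=B_k^A(G,H)V$, and $y\in S(G)$ is zero if and only if $eB_k^A(H,G)y=0$.

Let $x$ be a basis element of $B_k^A(G,H)$ with subgroup $U$. If $p_2(U)\ne H$, then $x$ factors through a smaller group and annihilates $V$. Otherwise $xe$ is zero, or it is a basis element with right invariants $(H,L,\lambda)$ where $(L,\lambda)\ge(K,\kappa)$. If this inequality is strict, then $xe=xe\,e_{(L,\lambda)}$ annihilates $V$ by (\ref{twoprops}). Thus $S(G)=\sum_\varphi x_\varphi V$. The same argument on the left shows that $y=0$ if and only if $x_\psi^{\op}y=0$ for all full $\psi$.

Now expand $x_\psi^{\op}x_\varphi$ by the Mackey formula. By what we have just seen, only terms in $\Gamma$ act on $V$. Put $X=T_\psi\cap{}^gT_\varphi$. The term indexed by $g$ is present and lies in $\Gamma$ precisely when $\psi|_X$ and ${}^g\varphi|_X$ are full, have the same preimage of $A$, and agree on that preimage. This means that $\psi=\sigma\circ{}^g\varphi$ on $X$ for some $\sigma\in\calA$, and the term is then the image of $\sigma$. Hence $x_\psi^{\op}x_\varphi$ acts on $V$ as $b_G(\psi,\varphi)$.
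\end{proof}

\section{The Matrix $\calG$}\label{matrix}

In this section and the next, $G$ is any finite group and $D$ is a finite $p$-group with non-cyclic center. We fix a central subgroup $Z_0\cong C_p\times C_p$ of $D$. We attach an integer matrix to the homomorphisms from $p$-subgroups of $G$ to $D$, and compute the valuation of its determinant.

\begin{nothing}
Let $\calL$ be the set of $p$-subgroups $L$ of $G\times D$ with $L\cap D=1$. These are the graphs of the homomorphisms $\varphi:T\to D$, where $T$ is a $p$-subgroup of $G$, and we identify $\varphi$ with its graph. The group $\Lambda=G\times\Inn(D)$ acts on $\calL$ by conjugation. Let $\Omega$ be the set of orbits.

The natural map $G\times D\to\Lambda$ is injective on each $L\in\calL$. So we may also regard $L$ as a normal subgroup of its stabilizer $N(L)$ in $\Lambda$. We put
\[
W(L)=N(L)/L,\qquad a(L)=v(|W(L)|),
\]
and call $L$ \emph{centric} if $a(L)=0$. The set of centric orbits is denoted by $\Omega^c$.
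\end{nothing}

\begin{defi}
Two $p$-subgroups $L,L'$ of $G\times D$ are \emph{compatible} if they are graphs of homomorphisms $\varphi:T\to D$ and $\varphi':T'\to D$ that agree on $T\cap T'$. Equivalently, $L'\in\calL$ and $L\cap L'D\le L'$. Put
\[
w(L,L')=\begin{cases}\dfrac{|L\cap L'|}{|L|\,|L'|}&\text{if $L$ and $L'$ are compatible},\\[2mm]0&\text{otherwise},\end{cases}
\]
and for $L,L'\in\calL$ put
\[
\calG(L,L')=\sum_{\gamma\in\Lambda}w(L,{}^\gamma L').
\]
\end{defi}

For compatible subgroups we have $|L\cap L'|=|T\cap T'|$. Since the double coset $TgT'$ has $|T||T'|/|T\cap{}^gT'|$ elements, we get
\begin{equation}\label{count}
\calG(\varphi,\varphi')=\sum_{g\in[T\backslash G/T']}\big|\{\iota\in\Inn(D)\mid\varphi=\iota\circ{}^g\varphi'\text{ on }T\cap{}^gT'\}\big|.
\end{equation}
Thus $\calG$ is a symmetric integer matrix indexed by $\Omega$. No surjectivity condition appears in (\ref{count}). This will be essential in Lemma \ref{cancel}.

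\begin{prop}\label{det}
We have $v(\det\calG)=\sum_{L\in\Omega}a(L)$.
\end{prop}

\begin{proof}
For a $p$-subgroup $T$ of $G$ and $X\le T$, let $A_X$ be the operator on functions on $\Hom(T,D)$ given by
\[
(A_Xf)(\varphi)=\sum_{\varphi'|_X=\varphi|_X}f(\varphi').
\]
Put
\[
E_T=\sum_{X\le T}\frac{\mu(X,T)}{|T:X|}\,A_X,\qquad E=\bigoplus_TE_T,
\]
so that $E$ is a matrix indexed by $\calL$. M\"obius inversion over the subgroups of $T\cap T'$ gives
\[
|L|\,|L'|\,w(L,L')=\sum_{L_0\le L,\ L_0'\le L'}|L_0|\,E(L_0,L_0').
\]
In matrix form, $w=J^{-1}\zeta^tJE\zeta J^{-1}$. Here $J$ is diagonal with entries $|L|$, and $\zeta$ is the unitriangular incidence matrix of the poset $\calL$.

All these matrices commute with $\Lambda$, so they preserve the space $F$ of $\Lambda$-invariant functions $\calL\to\QQ$. In the basis $\sum_{\gamma\in\Lambda}{}^\gamma L$ of $F$, with $L\in\Omega$, the operator $w$ has matrix $\big(\calG(L,L')/|N(L)|\big)$. Therefore
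\[
\det\calG=\det(E|_F)\prod_{L\in\Omega}\frac{|N(L)|}{|L|}.
\]

It remains to show that all eigenvalues of each $E_T$ are $p$-adic units. The group $\Hom(T,Z_0)$ acts freely on $\Hom(T,D)$ by pointwise multiplication, and this action commutes with every $A_X$. Let $R$ be obtained from $\ZZ_p$ by adjoining a primitive $p$-th root of unity. For a character $\theta$ of $\Hom(T,Z_0)$, consider the lattice of functions $f:\Hom(T,D)\to R$ with $f(\varphi z)=\theta(z)f(\varphi)$. These lattices together span all functions.

If $\mu(X,T)\ne0$, then $X\unlhd T$ and $T/X$ is elementary abelian. The sum defining $A_Xf$ then splits into orbits of the group $\Hom(T/X,Z_0)$, which has order $|T:X|^2$. So $A_X$ is divisible by $|T:X|^2$ on each lattice. As $A_T$ is the identity, $E_T$ preserves each lattice and is congruent to the identity modulo $p$ on it.
\end{proof}

\section{Decomposing $\calG$ modulo $p$}

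We now find a basis in which the entries of $\calG$ are divisible by the powers of $p$ suggested by Proposition \ref{det}.

\begin{nothing}
For $L\in\calL$, let $\calE(L)$ be the set of subgroups $M$ of $G\times D$ such that $L\unlhd M$ and $M/L$ is an elementary abelian $p$-group. If $M/L$ has rank $e$, then $\mu(L,M)=(-1)^ep^{\binom e2}$. For all other $p$-subgroups $M\ge L$ we have $\mu(L,M)=0$. Define
\[
\calU:\ZZ\Omega\to\ZZ\Omega,\qquad L\mapsto\sum_{M\in\calE(L)\cap\calL}\mu(L,M)\,M.
\]
This map is unitriangular and commutes with the action of $\Aut(D)$. It fixes every centric $L$, because $M/L$ embeds in $W(L)$. The matrix $\widetilde{\calG}=\calU^t\calG\,\calU$ has entries
\[
\widetilde{\calG}(L,L')=\sum_{\gamma\in\Lambda}\omega(L,{}^\gamma L'),
\]
where
\begin{equation}\label{omega}
\omega(L,L')=\sum_{M\in\calE(L),\ M'\in\calE(L')}\mu(L,M)\,\mu(L',M')\,w(M,M').
\end{equation}

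Fix $L,L'\in\calL$ and put
\[
Y_0=L\cap L',\qquad Y=N_{L'}(L),\qquad Y'=N_L(L').
\]
We write $C_Y(M/L)$ for the group of $y\in Y$ with $[y,M]\le L$, and similarly on the other side. We call a pair $(M,M')$ in (\ref{omega}) \emph{reduced} if it is compatible and
\[
C_Y(M/L)=Y_0=C_{Y'}(M'/L').
\]
\end{nothing}

\begin{lem}\label{cancel}
The sum (\ref{omega}) is unchanged if it is restricted to reduced pairs.
\end{lem}

\begin{proof}
Fix $M'\in\calE(L')\cap\calL$ and a subgroup $Y_1$ with $Y_0<Y_1\le Y$. We claim that the sum of $\mu(L,M)w(M,M')$ over all $M\in\calE(L)$ with $[Y_1,M]\le L$ is zero.

Choose $y\in Y_1$ whose image in $Y_1/Y_0$ is central of order $p$. If $M$ occurs in the sum, then so does $M\langle y\rangle$, and so does every group between $L$ and $M\langle y\rangle$. Since $y\in M'$, we have
\[
M\langle y\rangle\cap M'D=(M\cap M'D)\langle y\rangle,\qquad M\langle y\rangle\cap M'=(M\cap M')\langle y\rangle.
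\]
It follows that $w(M\langle y\rangle,M')=w(M,M')$. As $y\notin L$, Weisner's theorem \cite[Section 3.9]{St} shows that the numbers $\mu(L,M)$ with a given value of $M\langle y\rangle$ add up to zero. This proves the claim.

By M\"obius inversion over $Y_1$, we may restrict (\ref{omega}) to those $M$ with $C_Y(M/L)=Y_0$. This condition does not involve $M'$. So for each remaining $M$ the same argument applies to the sum over $M'$.
\end{proof}

\begin{prop}\label{estimate}
For $L,L'\in\calL$ we have
\[
v\big(\widetilde{\calG}(L,L')\big)\ge\tfrac12\big(a(L)+a(L')\big).
\]
If $L$ is centric, then $v\big(\widetilde{\calG}(L,L')\big)\ge\frac23a(L')$.
\end{prop}

\begin{proof}
Write $a=a(L)$ and $a'=a(L')$. We group the elements $\gamma\in\Lambda$ into double cosets of $N(L)$ and $N(L')$. After replacing $L'$ by a conjugate, it suffices to prove the two bounds for the number
\begin{equation}\label{term}
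\frac{|N(L)|\,|N(L')|}{|N(L)\cap N(L')|}\ \omega(L,L').
\end{equation}

Let $(M,M')$ be a reduced pair. Every element of $M\cap L'$ lies in $Y$ and centralizes $M/L$. Together with the symmetric statement, this gives
\begin{equation}\label{transversal}
M\cap L'=Y_0=L\cap M'.
\end{equation}
Put $I=M\cap M'$. By (\ref{transversal}), the group $I/Y_0$ embeds in both $M/L$ and $M'/L'$. Let $e$, $e'$ and $f$ be the ranks of $M/L$, $M'/L'$ and $I/Y_0$.

We call two reduced pairs equivalent if they give the same groups $MZ_0$ and $M'Z_0$. For $z\in\Hom(M/L,Z_0)$ put $M^z=\{mz(m)\mid m\in M\}$. The pairs equivalent to $(M,M')$ are the pairs $(M^z,M'^{z'})$ for which $z$ and $z'$ agree on $I$. There are $p^{2(e+e'-f)}$ of them, and they all give the same term in (\ref{omega}).

The group $N(L)\cap N(L')$ permutes the equivalence classes. Let $B\ge Y_0$ be the stabilizer of the class of $(M,M')$. The orbit of this class contributes
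\[
\pm\frac{|N(L)|\,|N(L')|}{|B|}\;p^{2(e+e'-f)}\;p^{\binom e2+\binom{e'}2}\;\frac{|Y_0|\,p^f}{|L|\,|L'|\,p^{e+e'}}
\]
to (\ref{term}). The valuation of this contribution is
\begin{equation}\label{nu}
\nu=a+a'+\tbinom e2+\tbinom{e'}2+e+e'-f-v(|B:Y_0|).
\end{equation}
By Lemma \ref{cancel}, it is enough to bound $\nu$.

Put $B_0=B\cap L\le Y'$. Then $B/B_0$ embeds in $W(L)$, so $v(|B:B_0|)\le a$. The $p$-group $B_0/Y_0$ acts on the elementary abelian group
\[
M'Z_0/L'\cong(M'/L')\times Z_0.
\]
The action is faithful since the pair is reduced, and it is trivial on $Z_0$. It is also trivial on $IL'/L'$. Indeed, let $y\in B_0$ and $m\in I$. The commutator $[y,m]$ lies in $L$ because $M$ normalizes $L$, and it lies in $M'Z_0$ because $y$ normalizes $M'Z_0$. By compatibility and (\ref{transversal}), it lies in $L\cap M'=Y_0$.

The image of $B_0/Y_0$ in $\mathrm{GL}(M'Z_0/L'Z_0)$ has order at most $p^{\binom{e'}2}$. The kernel of this map embeds in $\Hom(M'/IL',Z_0)$. Hence
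\[
v(|B_0:Y_0|)\le\tbinom{e'}2+2(e'-f).
\]
Substituting in (\ref{nu}), and then exchanging the roles of $L$ and $L'$, we obtain
\begin{equation}\label{twobounds}
\nu\ge a'+e-e',\qquad\nu\ge a+e'-e.
\end{equation}
Adding these gives $2\nu\ge a+a'$, which is the first assertion.

Now suppose that $a=0$. Then $e=f=0$ and $v(|B:B_0|)=0$. The group $B_0/Y_0$ embeds in $W(L')$, and its image normalizes that of $M'/L'$. The two images meet trivially, since $L\cap M'Z(D)=L\cap M'=Y_0$. Therefore $v(|B_0:Y_0|)+e'\le a'$, and (\ref{nu}) gives $\nu\ge2e'$. By (\ref{twobounds}) we also have $\nu\ge a'-e'$. Thus $3\nu\ge2a'$.
\end{proof}

\begin{theorem}\label{core}
Let $G$ be a finite group and let $D$ be a finite $p$-group with non-cyclic center. Then the principal submatrix $\calG^c$ of $\calG$ indexed by $\Omega^c$ is invertible modulo $p$, and
\[
\calU^t\calG\,\calU\equiv\begin{pmatrix}\calG^c&0\\0&0\end{pmatrix}\pmod p.
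\]
\end{theorem}

\begin{proof}
The congruence follows from Proposition \ref{estimate}, since $\widetilde{\calG}$ has integer entries and $\calU$ fixes the centric basis elements. Consider the matrix with entries
\[
p^{-a(L)/2}\ \widetilde{\calG}(L,L')\ p^{-a(L')/2}.
\]
By Proposition \ref{estimate}, its entries lie in $\ZZ_p[\sqrt p]$. By Proposition \ref{det}, its determinant is a unit. If exactly one of $L$ and $L'$ is centric, then the second bound of Proposition \ref{estimate} shows that the corresponding entry is not a unit. So the matrix is invertible and block diagonal modulo $\sqrt p$, and one of the two blocks is $\calG^c$.
\end{proof}

\section{Evaluations of simple functors}

We return to the simple functor $S=S_{(H,K,\kappa,[V])}$, with $H$ a $p$-group.

\begin{defi}
We say that $S$ satisfies \emph{condition $(*)$} if one of the following holds.
\begin{enumerate}
\item $A=\{1\}$, the center of $H$ is not cyclic, and $H$ is not elementary abelian.
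\item $A=\ctimes$ and $K\ne Z(H)$.
\end{enumerate}
\end{defi}

In the second case, every simple functor with $K=1$ and $H\ne1$ is included. The following lemma allows us to drop the requirement of fullness from (\ref{pairing}).

\begin{lem}\label{nonfull}
Suppose that $(*)$ holds. Let $\psi,\varphi:X\to\tH$ be homomorphisms such that $\varphi$ is not full. Then the sum of all $\sigma\in\calA$ with $\psi=\sigma\varphi$ acts as zero on $V$.
\end{lem}

\begin{proof}
Let $\Phi=\Phi(H)$ if $A=\{1\}$, and let $\Phi=A$ otherwise. In both cases $\Phi$ contains a central subgroup $Z_1$ of $\tH$ of order $p$. The elements of $\calA$ acting trivially on $\tH/\Phi$ form a normal $p$-subgroup, which acts trivially on the simple module $V$.

Choose a normal subgroup $H_1$ of index $p$ in $\tH$ containing $\varphi(X)A$. It contains $\Phi$. The maps $h\mapsto h\theta(h)$, for $\theta\in\Hom(\tH/H_1,Z_1)$, form a subgroup of $\calA$ of order $p$. This subgroup fixes $\varphi$ and acts trivially on $V$. The elements $\sigma$ in the statement form a union of its left cosets, so their sum acts as zero.
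\end{proof}

\begin{prop}\label{local}
Suppose that $(*)$ holds, and let $G$ be any finite group. The principal submatrix of $b_G$ indexed by the full homomorphisms defined on $p$-subgroups has rank
\[
\sum_{(T,N,\chi)}\dim_k\Tr_{W_G(T,N,\chi)}(V),
\]
where $(T,N,\chi)$ runs over the conjugacy classes of $S$-sections of $G$ with $T$ a $p$-group.
\end{prop}

\begin{proof}
Let $n$ be a power of $p$ divisible by $p|H|$ and by the order of a Sylow $p$-subgroup of $G$. Put $D=\{h\in\tH\mid h^n=1\}$. This is a finite $p$-group containing $H$. It is stable under $\calA$, we have $\Inn(D)=\Inn(\tH)$, and $D$ contains the image of every homomorphism from a $p$-subgroup of $G$ to $\tH$. The center of $D$ is not cyclic: this is assumed if $A=\{1\}$, and otherwise it follows from $Z(\tH)\cong\ctimes\times Z(H)/K$. We apply Theorem \ref{core} to $G$ and $D$.

The group $\Gamma$ acts on $\Omega$ and preserves $\Omega^c$. On $k\Omega\otimes V$ consider the operators
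\[
\tau=\sum_{\sigma\in\Gamma}\sigma\otimes\sigma,\qquad\beta=(\calG\otimes1)\,\tau.
\]
By (\ref{count}), the $(\psi,\varphi)$-entry of $\beta$ is
\[
\sum_{\sigma\in\Gamma}\calG(\psi,\sigma\varphi)\,\sigma=\sum_{g\in[T_\psi\backslash G/T_\varphi]}\ \ \sum_{\substack{\sigma\in\calA\\ \psi=\sigma\circ{}^g\varphi\text{ on }T_\psi\cap{}^gT_\varphi}}\sigma.
\]
By Lemma \ref{nonfull}, this acts on $V$ as $b_G(\psi,\varphi)$ if $\psi$ and $\varphi$ are full, and as zero otherwise. Hence the rank we want is that of $\beta$.

Since $\calU\otimes1$ commutes with $\tau$, Theorem \ref{core} gives
\[
(\calU^t\otimes1)\,\beta\,(\calU\otimes1)=\big((\calG^c\oplus0)\otimes1\big)\,\tau.
\]
As $\calG^c$ is invertible over $k$, the rank of $\beta$ is the rank of $\tau$ on $k\Omega^c\otimes V$. For the same reason, $\beta$ and $\tau$ have the same kernel on $k\Omega^c\otimes V$. In particular, $\tau$ vanishes on $\varphi\otimes V$ if $\varphi$ is centric but not full. The $\Gamma$-orbit of a full $\varphi\in\Omega^c$ contributes $\dim_k\Tr_{\Gamma_\varphi}(V)$ to the rank of $\tau$, where $\Gamma_\varphi$ is its stabilizer.

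The $\Gamma$-orbits of full elements of $\Omega$ correspond bijectively to the conjugacy classes of $S$-sections with $T$ a $p$-group. If $\varphi$ corresponds to $(T,N,\chi)$, then the homomorphism $W_G(T,N,\chi)\to\Gamma$ has image $\Gamma_\varphi$, and its kernel is isomorphic to $W(\varphi)$. Thus on $V$ we have
\[
\Tr_{W_G(T,N,\chi)}=|W(\varphi)|\,\Tr_{\Gamma_\varphi}.
\]
The factor $|W(\varphi)|$ is non-zero in $k$ exactly when $\varphi$ is centric. This completes the proof.
\end{proof}

\begin{theorem}[Evaluation at $p$-groups]\label{main}
Let $k$ be a field of characteristic $p$ and let $S=S_{(H,K,\kappa,[V])}$ be a simple $A$-fibered $p$-biset functor over $k$ satisfying $(*)$. For every finite $p$-group $G$ there is an isomorphism of vector spaces
\[
S(G)\cong\bigoplus_{(T,N,\chi)}\Tr_{W_G(T,N,\chi)}(V),
\]
where the sum runs over the conjugacy classes of $S$-sections of $G$.

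More precisely, choose a full homomorphism $\varphi$ for each class for which $W_G(T,N,\chi)\to\Gamma$ is injective. Then $S(G)=\bigoplus_\varphi x_\varphi V$, and for $u\in V$ we have $x_\varphi u=0$ if and only if $\Tr_{W_G(T,N,\chi)}(u)=0$.
\end{theorem}

\begin{proof}
The first assertion follows from Lemma \ref{rank} and Proposition \ref{local}. In the proof of that proposition, we saw that $\beta$ already has its full rank on $k\Omega^c\otimes V$, where its kernel is that of $\tau$. Since $G$ is a $p$-group, a full $\varphi$ is centric exactly when $W_G(T,N,\chi)\to\Gamma$ is injective. Moreover $x_{\sigma\varphi}V=x_\varphi V$ for $\sigma\in\Gamma$. The second assertion now follows from Lemma \ref{rank}.
\end{proof}

\begin{nothing}{\bf Arbitrary finite groups.}\label{epsilon}
Let $A=\ctimes$. A homomorphism $\varphi$ from a finite group to $\tH$ factors uniquely as a pointwise product $\varphi_p\varphi_{p'}$, where $\varphi_p$ has a $p$-group as image and $\varphi_{p'}$ is a character of $p'$-order with values in $A$. For homomorphisms $\psi,\varphi$ defined on a finite group $Y$, put
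\[
\varepsilon_Y(\psi,\varphi)=\sum_{X\le Y}\mu(X,Y)\,|X|\,\lambda_X(\psi,\varphi)\in\ZZ\Gamma.
\]
Recall that $Y$ is \emph{$p$-elementary} if it is the direct product of a cyclic $p'$-group and a $p$-group. We need two results of Bouc on the deflation numbers $m_{Y,N}$, where $N\unlhd Y$. First, by the formula for the deflation of $e_Y^Y$ in \cite[Theorem 5.2.4]{B10},
\begin{equation}\label{deflation}
\sum_{XN=X_1}|X|\,\mu(X,Y)=m_{Y,N}\,|X_1|\,\mu(X_1,Y)\qquad(N\le X_1\le Y).
\end{equation}
Second, if $m_{Y,N}\ne0$, then $Y$ and $Y/N$ have the same largest quotient $B$-group \cite[Section 5.4]{B10}, and the largest quotient $B$-group of a group is a $p$-group if and only if the group is $p$-elementary \cite[Section 2]{B21}.
\end{nothing}

\begin{lem}\label{elementary}
We have $\varepsilon_Y(\psi,\varphi)=0$ unless $Y$ is $p$-elementary. If $Y=C\times P$, with $C$ a cyclic $p'$-group and $P$ a $p$-group, then
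\[
\varepsilon_Y(\psi,\varphi)=\sum_{\langle c\rangle=C}\psi_{p'}(c^{-1})\,\varphi_{p'}(c)\ \varepsilon_P(\psi_p,\varphi_p).
\]
\end{lem}

\begin{proof}
Put $\theta=\psi_{p'}^{-1}\varphi_{p'}$. Then $\lambda_X(\psi,\varphi)$ equals $\lambda_X(\psi_p,\varphi_p)$ if $\theta|_X=1$, and is zero otherwise. So it depends only on $XN$, where $N=O^p(Y)\cap\ker\theta$. By (\ref{deflation}), the element $\varepsilon_Y(\psi,\varphi)$ is a multiple of $m_{Y,N}$. The group $Y/N$ is $p$-elementary, so $m_{Y,N}=0$ unless $Y$ is $p$-elementary.

If $Y=C\times P$, the sum defining $\varepsilon_Y$ is the product of $\varepsilon_P(\psi_p,\varphi_p)$ and $\sum_{X\le C}\mu(X,C)\sum_{x\in X}\theta(x)$. The last factor is the sum of $\theta$ over the generators of $C$.
\end{proof}

\begin{theorem}[Evaluation at all finite groups]\label{allgroups}
Let $k$ be an algebraically closed field of characteristic $p$. Let $S=S_{(H,K,\kappa,[V])}$ be a simple $\ctimes$-fibered biset functor over $k$, where $H$ is a $p$-group and $K\ne Z(H)$. For every finite group $G$,
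\[
S(G)\cong\bigoplus_c\ \bigoplus_{(T,N,\chi)}\Tr_{W_{C_G(c)}(T,N,\chi)}(V).
\]
Here $c$ runs over the conjugacy classes of $p'$-elements of $G$, and $(T,N,\chi)$ runs over the $C_G(c)$-conjugacy classes of $S$-sections of $C_G(c)$ with $T$ a $p$-group.
\end{theorem}

\begin{proof}
Let $R\subset\CC$ be generated over $\ZZ_{(p)}$ by the roots of unity of $p'$-order, and fix a ring homomorphism $R\to k$. For a finite group $C$, let $M(C)$ be the free $R$-module on the $C\times\Inn(\tH)$-orbits of full homomorphisms from subgroups of $C$ to $\tH$. Let $M_p(C)$ be the span of those defined on $p$-subgroups. In the formulas below, a homomorphism which is not full stands for zero, and $b_C$ and $\varepsilon_Y$ are extended bilinearly.

For $\varphi$ defined on $T\le G$ and for $Y\le G$, put
\[
\rho_Y^G(\varphi)=\frac1{|T|}\sum_{g\in G,\ Y\le{}^gT}{}^g\varphi|_Y.
\]
This is a formal linear combination of homomorphisms $Y\to\tH$, taken up to inner automorphisms. Since $|X|\lambda_X=\sum_{Y\le X}\varepsilon_Y$, formula (\ref{pairing}) can be written as
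\begin{equation}\label{ghost}
b_G(\psi,\varphi)=\frac1{|G|}\sum_{Y\le G}\varepsilon_Y\big(\rho_Y^G(\psi),\rho_Y^G(\varphi)\big).
\end{equation}
For a $p'$-element $c$ and a $p$-subgroup $P$ of $C_G(c)$, put
\[
\rho_{c,P}(\varphi)=\frac1{|T|}\sum_{g\in G,\ \langle c\rangle P\le{}^gT}{}^g\varphi_{p'}(c)\cdot{}^g\varphi_p|_P.
\]
By Lemma \ref{elementary}, formula (\ref{ghost}) becomes
\begin{equation}\label{ghost2}
b_G(\psi,\varphi)=\frac1{|G|}\sum_{c,P}\varepsilon_P\big(\rho_{c^{-1},P}(\psi),\rho_{c,P}(\varphi)\big).
\end{equation}

By Dress \cite{Dr}, the ring $\ZZ_{(p)}B(T)$ contains the idempotent whose mark is $1$ at $p$-subgroups and $0$ at all other subgroups. It has the form $\sum_Qa_Q[T/Q]$ with each $Q$ a $p$-subgroup. For a homomorphism $\varphi$ defined on $T$, put $\pi(\varphi)=\sum_Qa_Q\,\varphi|_Q$. The condition on the marks shows that $\rho_P^C(\pi(\varphi))=\rho_P^C(\varphi)$ whenever $T\le C$ and $P$ is a $p$-subgroup of $C$. With $C=C_G(c)$, define
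\[
r_c:M(G)\to M_p(C),\qquad r_c(\varphi)=\sum_{g\in[C\backslash G/T],\ c\in{}^gT}{}^g\varphi_{p'}(c)\cdot\pi\big({}^g\varphi_p|_{C\cap{}^gT}\big).
\]
Then $\rho_P^C(r_c(\varphi))=\rho_{c,P}(\varphi)$ for every $p$-subgroup $P$ of $C$. Comparing (\ref{ghost2}) with (\ref{ghost}) for the groups $C_G(c)$, we obtain
\begin{equation}\label{factor}
b_G(\psi,\varphi)=\sum_cb_{C_G(c)}\big(r_{c^{-1}}(\psi),r_c(\varphi)\big),
\end{equation}
where $c$ runs over representatives of the $p'$-classes.

The map $(r_c)_c:M(G)\to\bigoplus_cM_p(C_G(c))$ is surjective. To see this, let $\alpha$ be a full homomorphism on a $p$-subgroup $P$ of $C_G(c)$. For each character $\theta$ of $\langle c\rangle$, let $\theta\alpha$ be the product homomorphism on $T=\langle c\rangle\times P$, and put
\[
z=\sum_\theta\theta(c)^{-1}\cdot\theta\alpha\in M(G).
\]
By the orthogonality relations, $r_{c'}(z)=0$ if $c'$ is not conjugate to $c$. The Dress idempotent of $T$ is $|\langle c\rangle|^{-1}[T/P]$, so the same relations give $r_c(z)=\alpha$.

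The elements $c^{-1}$ also represent the $p'$-classes, so $(r_{c^{-1}})_c$ is surjective as well. It follows from (\ref{factor}) that the rank of $b_G$ on $V$ is the sum of the ranks of the matrices $b_{C_G(c)}$ restricted to $M_p(C_G(c))$. The theorem now follows from Lemma \ref{rank} and Proposition \ref{local}.
\end{proof}

\section{Applications}\label{Applications}

In this section $G$ is a finite $p$-group. For a $p$-group $W$ acting on $V$, the dimension of $\Tr_W(V)$ is the multiplicity of the regular module $kW$ as a direct summand of $V$. Theorem \ref{main} therefore has the following consequence.

\begin{coro}
Suppose that $S$ satisfies $(*)$. Then $S(G)\ne0$ if and only if $G$ has an $S$-section such that $V$ has a non-zero free summand as a $kW_G(T,N,\chi)$-module. In this case $S(G)$ is a simple $B_k^A(G,G)$-module, and its dimension is the sum of the multiplicities of these free summands over the conjugacy classes of $S$-sections.
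\end{coro}

If $k$ is algebraically closed, this dimension is also the number of idempotents belonging to $S$ in any decomposition of the identity of $B_k^A(G,G)$ into orthogonal primitive idempotents. For the trivial module we obtain a count of sections.

\begin{coro}
Let $H$ be a $p$-group which has non-cyclic center and is not elementary abelian. Then $\dim_kS_{H,k}(G)$ is the number of conjugacy classes of sections $(T,N)$ of $G$ such that $T/N\cong H$ and $N_G(T,N)=T$.
\end{coro}

In characteristic zero, by \cite{B21}, the corresponding dimension counts all conjugacy classes of sections with $T/N\cong H$. So passing to characteristic $p$ retains exactly the self-normalizing ones.

\begin{nothing}{\bf The functor of complex characters.}\label{characters}
Let $A=\ctimes$ and $H=1$. Then $b_G(\psi,\varphi)$ is the inner product of the characters of $G$ induced from $\psi$ and $\varphi$. These characters span the character ring $R_\CC(G)$, on which the inner product is unimodular. By Lemma \ref{rank}, we get $S(G)\cong k\otimes R_\CC(G)$. Together with Theorem \ref{main}, this settles the case of abelian groups completely.
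\end{nothing}

\begin{coro}
Let $G$ be an abelian $p$-group. The simple $B_k^{\ctimes}(G,G)$-modules are parametrized by the isomorphism classes of pairs $(H,V)$, where $H$ is a quotient of $G$ and $V$ is a simple $k\Aut(H)$-module. The module attached to $(H,V)$ has dimension
\[
\frac{|G|}{|H|}\cdot\big|\{N\le G\mid G/N\cong H\}\big|\cdot\dim_kV.
\]
\end{coro}

\begin{proof}
The simple modules are the non-zero evaluations of simple functors. If $S(G)\ne0$, then $G$ has an $S$-section, so $H$ is abelian and $K=1$. Then $\Gamma=\Hom(H,\ctimes)\rtimes\Aut(H)$, and the first factor acts trivially on $V$. The case $H=1$ is covered by \ref{characters}. If $H\ne1$, then $(*)$ holds. Since $W_G(T,N,\chi)=G/T$ acts trivially on $V$, only sections with $T=G$ contribute. For each $N$ with $G/N\cong H$, all $|G|/|H|$ characters of $N$ extend to $G$ and give $S$-sections.
\end{proof}

\begin{example}\label{extraspecial}
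Let $p$ be odd and let $G$ be extraspecial of order $p^{2n+1}$ and exponent $p$, with center $Z$. Take $A=\ctimes$ and $H=C_p$. Then $V$ has dimension one, so we must count the classes of self-normalizing $S$-sections. Such a section has $T\ge Z$.

If $\varphi(Z)=1$, then $T=G$, and there are $p^{2n-1}(p^{2n}-1)/(p-1)$ such sections. Otherwise $T$ is abelian. If $Z\le N$, then $C_G(N)$ stabilizes the section and is larger than $T$. In the remaining case $T=N\times Z$, and the section is self-normalizing exactly when $T/Z$ is a Lagrangian subspace of $G/Z$. Each Lagrangian subspace gives $p^n$ classes, one for each of its characters. Therefore
\[
\dim_kS(G)=p^{2n-1}\,\frac{p^{2n}-1}{p-1}+p^n\prod_{i=1}^n(p^i+1).
\]
With the homomorphisms normalized to agree on $Z$, two classes of the second kind have pairing $1$ whenever their characters agree on the intersection of the two Lagrangian subspaces. So for $n=1$ each of them is linked to every class coming from a different Lagrangian subspace.
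\end{example}

\begin{remarki}
Condition $(*)$ cannot simply be omitted. Take $n=1$ in the previous example, and let $S$ be the functor of complex characters. The right hand side of Theorem \ref{main} counts the classes of self-normalizing pairs $(T,\chi)$. There are $p^2$ with $T=G$ and $p^2-1$ with $|T|=p^2$, whereas $\dim_kS(G)=p^2+p-1$. The hypothesis on the center entered our proof through the subgroup $Z_0$, in Propositions \ref{det} and \ref{estimate}. It remains open which of the other simple functors that fail $(*)$ satisfy the formula.
\end{remarki}

\end{document}
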